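\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\A{\mathrm{A}} \def\Sy{\mathrm{S}} \def\M{\mathrm{M}} \def\Ga{{\it\Gamma}}
\def\Aut{\mathrm{Aut}} \def\Out{\mathrm{Out}} \def\End{\mathrm{End}} \def\Cos{\mathrm{Cos}}
\def\Cen{\mathbf{C}} \def\Nor{\mathbf{N}} \def\bfO{\mathbf{O}} \def\calC{\mathcal{C}}
\def\GL{\mathrm{GL}} \def\GU{\mathrm{GU}} \def\SL{\mathrm{SL}} \def\Sp{\mathrm{Sp}} \def\GO{\mathrm{O}}
\def\PGL{\mathrm{PGL}} \def\PSL{\mathrm{PSL}} \def\PSU{\mathrm{PSU}} \def\PSp{\mathrm{PSp}} \def\POm{\mathrm{P\Omega}}
\def\bG{\mathbf{G}} \def\bM{\mathbf{M}} \def\bT{\mathbf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\begin{document}

\title{The structure of vertex-primitive $2$-arc-transitive digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
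\maketitle

\begin{abstract}
We prove that, with finitely many exceptions, the vertex stabilizer of an almost simple group acting vertex-primitively and $2$-arc-transitively on a digraph is almost simple with socle $\A_6$, $\M_{12}$, $\Sp_4(2^f)$ or $\POm_8^+(q)$. This describes all vertex-primitive $2$-arc-transitive digraphs, up to the direct powers of finitely many digraphs.
\end{abstract}

\section{Introduction}

By a \emph{digraph} $\Ga$ we mean a finite set of vertices with an irreflexive antisymmetric relation $\rightarrow$. An \emph{$s$-arc} is a walk $v_0\rightarrow v_1\rightarrow\dots\rightarrow v_s$. For $G\leqslant\Aut(\Ga)$, the digraph is \emph{$(G,s)$-arc-transitive} if $G$ is transitive on its $s$-arcs, and \emph{$G$-vertex-primitive} if $G$ is primitive on its vertices. We omit $G$ when it is the full automorphism group.

Praeger~\cite{Praeger1989} found $s$-arc-transitive digraphs for every $s$ and every valency, and asked in~\cite{Praeger1990} whether a $2$-arc-transitive digraph can have a primitive almost simple automorphism group. Giudici, Li and Xia~\cite{GLX2017} gave examples with group $\PSL_3(p^2)$ and vertex stabilizer $\A_6$, and asked whether $s$ is bounded for vertex-primitive digraphs other than directed cycles. Giudici and Xia~\cite{GX} reduced the study of all these digraphs to almost simple groups. The bound $s\leqslant2$ was then proved for linear~\cite{GLX2019}, alternating~\cite{PWY,CCGLPX}, symplectic~\cite{CGP2} and exceptional~\cite{CGP1,YC,CY} socles. These bounds leave open the following more basic question, which was considered out of reach in~\cite{GLX2019} even for linear socles.

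\begin{question}
Which almost simple primitive groups act $2$-arc-transitively on a digraph?
\end{question}

In this paper we determine the vertex and arc stabilizers of all but finitely many such groups.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $\Ga$ be a $G$-vertex-primitive $(G,2)$-arc-transitive digraph, where $G$ is almost simple and $|G|>c$, and let $u\rightarrow v$ be an arc. Then $G_v$ and $G_{uv}$ are almost simple, and their socles form a pair $(S,T)$ in Table~$\ref{tab1}$.
\end{theorem}

\begin{table}[h]
\caption{The socles of $G_v$ and $G_{uv}$}\label{tab1}
\begin{tabular}{|c|c|c|c|c|}
\hline
$S$ & $\A_6$ & $\M_{12}$ & $\Sp_4(2^f)$, $f\geqslant2$ & $\POm_8^+(q)$\\
\hline
$T$ & $\A_5$ & $\M_{11}$ & $\Sp_2(4^f)$ & $\Omega_7(q)$\\
\hline
\end{tabular}
\end{table}

Write $\Cos(G,H,g)$ for the digraph on the right cosets of $H$ in $G$ in which $Hx\rightarrow Hy$ when $yx^{-1}\in HgH$. Write $\Sigma^m$ for the $m$th direct power of a digraph $\Sigma$.

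\begin{corollary}\label{cor}
There is a finite set $\mathcal{E}$ of digraphs such that the vertex-primitive $2$-arc-transitive digraphs other than directed cycles are precisely the digraphs $\Sigma^m$ with $m\geqslant1$ and $\Sigma$ one of the following:
\begin{itemize}
\item[(a)] the digraph $\Ga(T)$ constructed in~\cite{GX} from a nonabelian simple group $T$;
\item[(b)] $\Cos(G,H,g)$, where $G$ is almost simple, $H$ is a core-free almost simple maximal subgroup with socle $S$, and $H=AA^g$ for an almost simple subgroup $A$ with socle $T$, with $(S,T)$ in Table~$\ref{tab1}$;
\item[(c)] a member of $\mathcal{E}$.
\end{itemize}
\end{corollary}

It is known that Table~\ref{tab1} lists the possibilities if $G_v$ is \emph{assumed} to be almost simple, and that $G$ is then intransitive on $3$-arcs~\cite[Corollary~3.4]{GLX2019}. So the content of Theorem~\ref{main} is that no other kind of maximal subgroup occurs. Several kinds had been excluded before, among them the classes $\calC_3,\dots,\calC_6$ of linear groups~\cite{GLX2019}, the maximal subgroups of Suzuki and small Ree groups~\cite{CGP1}, and most subgroups whose last derived term is quasisimple~\cite{YFX}. We give uniform arguments that include these cases. By~\cite[Corollary~1.6]{GX}, an absolute bound on $s$ is a by-product of the theorem.

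The proof relies on the classification of finite simple groups, and we do not compute $c$. Nor do we list the embeddings $H<G$ in Corollary~\ref{cor}(b), since the almost simple maximal subgroups of the simple groups are not all known. The examples of~\cite{GLX2017} show that part~(b) is infinite. We leave the following open.

\begin{question}
Does Theorem~\ref{main} hold without the condition $|G|>c$?
\end{question}

\section{Preliminaries}

For a group $X$, let $\pi(X)$ be the set of primes dividing $|X|$, let $|X|_r$ be the $r$-part of $|X|$, and let $X^{(\infty)}$ be the last term of the derived series. A \emph{component} is a quasisimple subnormal subgroup. We often use the inequality $(k!)_r<r^{k/(r-1)}$.

From now on $\Ga$ is $G$-vertex-primitive and $(G,2)$-arc-transitive, and $G$ is almost simple with socle $L$. Fix a $2$-arc $u\rightarrow v\rightarrow w$ and put
$$
H=G_v,\quad A=G_{uv},\quad B=G_{vw}.
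$$
Then $H$ is maximal in $G$ and $H=AB$. By~\cite[Corollary~2.11]{GX}, $L$ is arc-transitive. Hence $AL=BL=G$, and some $g\in L\setminus H$ maps $(u,v)$ to $(v,w)$, so that $A^g=B$. Changing $u$ replaces $A$ by any $H$-conjugate. Reversing the arcs interchanges $A$ with $B$ and $g$ with $g^{-1}$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] If $A$ fixes $\alpha$ and $B$ fixes $\beta$ in some $H$-sets, then the pairs $(\alpha^h,\beta)$ with $h\in H$ lie in one $H$-orbit. In particular, if $\alpha$ and $\beta$ lie in the same $H$-orbit then $H$ fixes them. If $I$ and $J$ are subsets of a transitive $H$-set $\Omega$, invariant under $A$ and $B$ respectively, then $|I\cap J||\Omega|=|I||J|$.
\item[(b)] $A$ and $B$ do not both fix a nonzero vector in a nontrivial irreducible $\mathbb{R}H$-module. In particular, $A$ or $B$ is transitive on any set on which $H$ is $2$-transitive.
\item[(c)] No nontrivial normal subgroup of $H$ is normalized by $g$.
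\item[(d)] For each prime $r$ we have $|A|_r=|B|_r\geqslant|H|_r^{1/2}$. If a Sylow $r$-subgroup $R$ of $H$ contains Sylow $r$-subgroups $R_A$ of $A$ and $R_B$ of $B$, then $R=R_AR_B$.
\end{itemize}
\end{lemma}

\begin{proof}
If $h=ab$ with $a\in A$ and $b\in B$, then $(\alpha^h,\beta)=(\alpha,\beta)^b$. Thus $|I^h\cap J|$ does not depend on $h$, and averaging proves~(a). Similarly, for fixed vectors $\alpha$ and $\beta$ the inner product $(\alpha^h,\beta)$ equals its average $0$, which gives~(b). Part~(c) holds as $\langle H,g\rangle=G$. Part~(d) follows from $|H||A\cap B|=|A||B|$.
\end{proof}

Let $S$ be a component of $H$ and $Y\leqslant H$. The \emph{projection} $Y_S$ is the group of automorphisms of $S/\mathbf{Z}(S)$ induced by $\Nor_Y(S)$. It is \emph{full} if it contains the inner automorphisms. For components $S_i$ we write $Y_i$ for $Y_{S_i}$, and we identify a component with its simple quotient when no confusion arises. The next lemma is a variant of a familiar property of transitive subgroups of wreath products.

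\begin{lemma}\label{component}
For every component $S$ of $H$, the set $A_SB_S$ contains all inner automorphisms of $S$.
\end{lemma}

\begin{proof}
Let $J=\Nor_A(S)\Cen_H(S)$, and map each coset $Jh$ to the component $S^h$. The $A$-orbit $O$ of $J$ has at most one point in each fibre of this map. An element $s\in S$ fixes all cosets outside the fibre over $S$, so $O^s=(O\setminus\{J\})\cup\{Js\}$. Since $s\in AB$, we have $O^s=O^b$ for some $b\in B$. Hence $O$ and $O^s$ meet each $B$-orbit in equally many points. Therefore $Js=Jb'$ for some $b'\in B$, and $b'$ normalizes $S$.
\end{proof}

By a \emph{factorization} of a nonabelian simple group $S$ we mean a pair $(X,Y)$ of subgroups of $\Aut(S)$, neither containing $S$, such that $S\subseteq XY$. The group $K=XS\cap YS$ is then the product of $X\cap K$ and $Y\cap K$, both of which supplement $S$. So these lie in the two members of a maximal factorization of $K$, as listed in~\cite[Tables~1--6]{LPS1990}. We refer to this list as \emph{the tables}. For example, for $n\in\{2,3\}$ and large $Q$, every factorization of $\PSL_n(Q)$ has a \emph{parabolic} factor, which meets $S$ in a subgroup of index $Q^{o(1)}$ of a maximal parabolic subgroup, and a \emph{toral} factor, which meets $S$ inside the normalizer of a Singer torus.

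For $(S,T)$ in Table~\ref{tab1}, the subgroups $T$ of $S$ fall into two conjugacy classes, or into three classes under inner-diagonal automorphisms if $S=\POm_8^+(q)$. We call these classes \emph{types}. They are permuted transitively by $\Aut(S)$. A factorization $(X,Y)$ of $S$ is \emph{standard} if $X^{(\infty)}$ and $Y^{(\infty)}$ are subgroups $T$ of different types.

\begin{lemma}\label{known}
Let $S$ be a nonabelian simple group, and let $X$ and $Y$ be subgroups of $\Aut(S)$ not containing $S$.
\begin{itemize}
\item[(a)] Suppose $(X,Y)$ is a factorization and $X$ and $Y$ have the same nonabelian composition factors, with multiplicities. Then it is standard, or $X$ and $Y$ are solvable. In the solvable case $S$ is $\PSL_2(q)$, $\PSL_3(3)$, $\PSL_3(4)$, $\PSL_3(8)$, $\PSU_3(8)$, $\PSU_4(2)$ or $\M_{11}$, and the largest prime in $\pi(S)$ divides only one of $|X|$ and $|Y|$.
\item[(b)] Suppose $(X,Y)$ is a factorization and $\pi(S)\subseteq\pi(X)\cap\pi(Y)$. If $S$ is sufficiently large, or if $X$ and $Y$ have the same set of nonabelian composition factors, then it is standard.
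\item[(c)] Suppose $S$ is sufficiently large, $S\neq\PSL_2(q)$ and $\pi(S)\subseteq\pi(X)$. Then $X$ has a simple normal subgroup $T$ with $\pi(T)=\pi(S)$, where $(S,T)$ is $(\A_m,\A_l)$ in the natural embedding, $(\PSp_4(q),\PSp_2(q^2))$, or, for even $m$, one of $(\Sp_{2m}(2^f),\Omega_{2m}^-(2^f))$, $(\Omega_{2m+1}(q),\Omega_{2m}^-(q))$ and $(\POm_{2m}^+(q),\Omega_{2m-1}(q))$.
\end{itemize}
\end{lemma}

Part~(a) is the factorization result behind~\cite[Lemma~3.3]{YFX}, with the solvable case in~\cite[Proposition~4.1]{LX}. Part~(b) is from~\cite[Theorem~1.1]{BP}, and part~(c) is from~\cite[Corollary~5]{LPS2000}. We record two remarks on standard factorizations.
\begin{itemize}
\item[(S1)] If $(A_S,B_S)$ is standard, then $\Nor_H(S)$ is intransitive on the types. Otherwise we could conjugate $A$ to make the two types equal.
\item[(S2)] If $S$ is classical, at least one of the two subgroups $T$ is absolutely irreducible on the natural module.
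\end{itemize}

Let $\Delta$ be an $H$-invariant set of components, all with simple quotient $S$. A \emph{strip} is a quasisimple subgroup of their product which, modulo centres, projects isomorphically onto some members of $\Delta$ (its \emph{support}) and trivially onto the rest. It is \emph{diagonal} if its support has size at least two. By Scott's lemma, a subdirect product of nonabelian simple groups is a product of strips with disjoint supports.

\begin{lemma}\label{steinberg}
Let $S$ be alternating or of Lie type, and suppose that each of $A$ and $B$ normalizes a product of strips with disjoint supports. Then neither of the following holds:
\begin{itemize}
\item[(a)] $H$ is transitive on the $2$-subsets of $\Delta$, and both products contain a diagonal strip;
\item[(b)] in both products, the supports are $2$-subsets that partition $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
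There is a nontrivial orthogonal $\mathbb{R}\Aut(S)$-module $W$ that is absolutely irreducible for $S$. For $S$ of Lie type take the Steinberg module, realized as the top homology of the building, and otherwise take the deleted permutation module. Let $W_i$ be the corresponding module for $S_i\in\Delta$. An isomorphism $S_i\to S_j$ induces an isometry $W_i\to W_j$, which we view as an element of $W_i\otimes W_j$. So each $2$-subset of the support of a strip determines a nonzero vector, compatibly with the action of $H$.

In~(a), $A$ and $B$ each fix the sum of their vectors in the irreducible module $\bigoplus_{\{i,j\}}W_i\otimes W_j$. In~(b), each fixes the tensor product of its vectors in the irreducible module $\bigotimes_iW_i$. Both contradict Lemma~\ref{basic}(b).
\end{proof}

\begin{lemma}\label{top}
Suppose that $H$ induces at least $\A_k$ on a $k$-set $\Delta$, where $k$ is sufficiently large and the kernel $K$ has no section $\A_{k-5}$. Then $A$ and $B$ induce at least $\A_k$ on $\Delta$, and $(A\cap K)^g=B\cap K$. The actions of $B$ on $\Delta$ and $\Delta^g$ are equivalent.
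\end{lemma}

\begin{proof}
By~\cite[Theorem~D]{LPS1990}, the image of $A$ or $B$ has a composition factor $\A_l$ with $l\geqslant k-5$. As $A\cong B$, both images do. A subgroup of $\Sy_k$ with such a composition factor has an orbit of length $l$, so $l=k$ by Lemma~\ref{basic}(a). Now $A\cap K$ is the largest normal subgroup of $A$ with no composition factor $\A_k$, and likewise for $B$. So $B$ has the same kernel on $\Delta$ and $\Delta^g$. The last assertion follows as $k\neq6$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By~\cite[Corollary~3.4]{GLX2019}, it suffices to bound $|G|$ when $H$ is not almost simple. Suppose there is a sequence of such examples with $|G|\to\infty$. Passing to a subsequence, we may assume that the families of $L$ and $H$ are fixed, and that each parameter either is \emph{bounded} or tends to infinity, in which case we call it \emph{large}. The letter $c$ now denotes constants that do not vary along the sequence.

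If $L$ is of Lie type over $\mathbb{F}_q$ with $q=p^f$, then $r_e$ denotes a primitive prime divisor of $p^{ef}-1$. It exists when $e\geqslant3$ and $q^e$ is large, and $r_e>ef$.

\subsection{Components}

\begin{lemma}\label{one}
Let $S$ be a large normal component of $H$, of Lie type in characteristic $p$, and let $C=\Cen_H(S)$.
\begin{itemize}
\item[(a)] If $C$ has no section $S$, then $(A_S,B_S)$ is a factorization.
\item[(b)] If $S=\PSL_2(Q)$, $C$ has no section $S$ and $L$ has characteristic $p$, then $|C\cap L|_p$ is large.
\item[(c)] If $S\neq\PSL_2(Q)$ and $C$ is solvable, then $(A_S,B_S)$ is standard.
\end{itemize}
\end{lemma}

\begin{proof}
If $A_S$ is full, then $S\leqslant A$. So $S^g\leqslant H$, which forces $S^g=S$. This and Lemma~\ref{component} prove~(a), and~(c) follows from Lemma~\ref{known}(a).

In~(b), let $A_S$ be parabolic and $B_S$ toral. Then $|A'|_p\geqslant Q^{1-o(1)}$. As $|\Out(L)'|_p\leqslant3$, also $|A\cap L|_p\geqslant Q^{1-o(1)}$. But $|A\cap L|_p=|B\cap L|_p\leqslant Q^{o(1)}|C\cap L|_p$.
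\end{proof}

\begin{lemma}\label{two}
Let $S_1$ and $S_2$ be normal components of $H$ with the same simple quotient, of Lie type, such that $H/S_1S_2$ is solvable. Then either $g$ or $g^{-1}$ maps some $S_i$ onto a diagonal strip, or $(A_1,B_1)$ and $(A_2,B_2)$ are both factorizations.
\end{lemma}

\begin{proof}
Suppose some projection is full. Then $A$ and $B$ contain equally many strips. There is just one in each, since $g$ does not normalize $S_1S_2$, and $g$ maps the first to the second. They are not both diagonal, by Lemma~\ref{steinberg}. If $S_i^g=S_j$, then $H^g=\Nor_G(S_i)^g=\Nor_G(S_j)=H$, which is false.
\end{proof}

For the next lemma we attach a prime $r$ to the simple group $S$. If $S=\PSL_2(Q)$ is large, let $r$ be its characteristic. If $S$ is another large group of Lie type in characteristic $p$, choose $r\in\pi(S)\setminus\{p\}$ so that $p$ has the greatest order modulo $r$. Otherwise let $r$ be the largest prime in $\pi(S)$. Except in the first case, $r\geqslant5$ and $r$ does not divide $|\Out(S)|$. The count of primes at the start of the proof follows~\cite[Lemma~3.5]{GLX2019}.

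\begin{lemma}\label{many}
Let $\Delta=\{S_1,\dots,S_k\}$, with $k\geqslant2$, be an orbit of components on which $H$ is $2$-transitive or induces $\A_3$. Let $S$ be their simple quotient, $E=S_1\cdots S_k$ and $C=\Cen_H(E)$. Assume one of the following:
\begin{itemize}
\item[(i)] $S=\PSL_2(Q)$ is large, $C$ is solvable and $|C|_r\leqslant2$;
\item[(ii)] $S\neq\PSL_2(Q)$ is large, $|C|_r=1$, $|C|_s\leqslant(|S|_s/s)^k$ for all $s\in\pi(S)$, and $C$ is a $2$-group if $S$ is in Table~$\ref{tab1}$;
\item[(iii)] $S$ is bounded, $k$ is large, $C=1$ and $H$ induces at least $\A_k$ on $\Delta$.
\end{itemize}
Then, after reversing the arcs if necessary, one of the following holds:
\begin{itemize}
\item[(a)] $k=2$, and $g$ maps a diagonal strip onto $S_1$ or $S_2$;
\item[(b)] every $(A_i,B_i)$ is standard, and the corresponding subgroups $X_i,Y_i\leqslant S_i$ lie in $A$ and $B$ respectively. The $X_i$ are conjugate in $A$, and $g$ maps $\{X_1,\dots,X_k\}$ to $\{Y_1,\dots,Y_k\}$.
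\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $H$ on $\Delta$ and $\overline{H}=H/K$. By Lemma~\ref{basic} we may assume that $A$ is transitive on $\Delta$.

\emph{Step 1: $A_1$ has a simple normal subgroup $T$ with $\pi(T)=\pi(S)$.} In case~(i), suppose that $A_1$ is not full. The multiplicity $\mu$ of $S$ as a composition factor of $A$, and hence of $B$, then satisfies $Q^\mu\leqslant|\overline{H}|_r<2^k$. Either all $A_i$ are toral, or by Lemma~\ref{component} each $B_i$ is full or toral. So $|A|_r=|B|_r\leqslant(c\log Q)^k<Q^{k/2}$, contrary to Lemma~\ref{basic}(d). Thus we may take $T=S$.

In cases~(ii) and~(iii), suppose that $s\in\pi(S)$ does not divide $|A_1|$. Then $|S|_s^k$ divides $|H:A|$, and hence $|B|$. But $|A|_s\leqslant|C|_s|\overline{H}|_s<|S|_s^k$. So $\pi(S)\subseteq\pi(A_1)$. In case~(ii), we take $T=S$ or apply Lemma~\ref{known}(c). In case~(iii), Lemma~\ref{top} shows that $B$ is also transitive and $A\cap K\cong B\cap K$. The projections of these two groups have index at most $2$ in $A_1$ and $B_1$, as $\Aut(S)$ is bounded. Hence $A_1$ and $B_1$ have the same set of nonabelian composition factors. So both are full, or Lemma~\ref{known}(b) applies.

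In every case $\Cen_{\Aut(S)}(T)$ is an $r'$-group, and so is $A_1/T$ outside case~(i).

\emph{Step 2: a normal subgroup of $A$.} Let $N=\bfO^{r'}(A\cap K)^{(\infty)}$, and note that $N\leqslant E$. The first projection of $A\cap K$ contains $T$. Indeed, it would otherwise centralize $T$, giving $|A|_r\leqslant|C|_r|\overline{H}|_r$, which is less than $|H|_r^{1/2}$. So $N$ is, modulo its centre, a subdirect product of $T^k$. It is a product of $k/t$ strips of $T^k$, each with support of size $t$, and $A$ permutes them transitively. Hence
\begin{equation}\label{count}
|S|_r^k|\overline{H}|_r\leqslant|H|_r\leqslant|A|_r^2\leqslant|C|_r^2\,|A_1|_r^{2k/t}\,|\overline{H}|_r^2.
\end{equation}
If $t\geqslant3$, this gives $|S|_r^{1/3}\leqslant|C|_r\,|\Out(S)|_r^{2/3}\,r^{1/(r-1)}$, which is false. So $t\leqslant2$. In case~(iii), $t=1$ as $A$ is primitive on $\Delta$.

The group $N^g$ is normal in $B$, which permutes its components transitively. Since $|T|_2^{k/t}\geqslant2^k>(k!)_2$, it follows that $N^g\leqslant K$. Then $N^g\leqslant E$, because $N^g$ is perfect and generated by $r$-elements.

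\emph{Step 3: the case $T=S$.} Here $N^g$ is a product of $k/t$ strips. If $t=1$ then $N^g=E=N$, contrary to Lemma~\ref{basic}(c). So $t=2$. By Lemma~\ref{steinberg}(a), $N^g$ is a product of $k/2$ members of $\Delta$. Apply Lemma~\ref{basic}(a) to the $2$-subsets of $\Delta$, comparing the $k/2$ supports of $N$ with the $\binom{k/2}{2}$ pairs of components of $N^g$. It shows that $k(k-2)/(8(k-1))$ is an integer. Thus $k=2$ and~(a) holds.

\emph{Step 4: the case $T\neq S$.} For each $j$ such that $N^g$ projects nontrivially to $S_j$, the group $B_j$ has a subnormal subgroup isomorphic to $T$. So $B_j$ is not full, and $(A_j,B_j)$ is standard, by Lemma~\ref{known}(b) or, in case~(iii), by Step~1.

We claim that $t=1$, and may assume case~(ii). Then $S$ is $\Sp_4(q)$ or $\POm_8^+(q)$, with $q=p^f$ large. Let $s$ be a primitive prime divisor of $p^{2f}-1$ or $p^{4f}-1$ respectively. Then $|A_1|_s\leqslant|S|_s/s$, and~\eqref{count} holds with $s$ in place of $r$. This excludes $t=2$.

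So $N^g$ has $k$ components. Each $B_j$ receives at most one of them, so each lies in a single $S_j$. This is~(b).
\end{proof}

\subsection{Local subgroups}

\begin{lemma}\label{small}
$H$ has no nontrivial cyclic normal Sylow subgroup. It is not $\A_4$, $\Sy_4$, or $3^2{:}K$ with $\mathrm{Q}_8\leqslant K\leqslant\GL_2(3)$. Nor is it a group with generalized Fitting subgroup $\A_5\times\A_6$ that induces $\Aut(\A_6)$ on $\A_6$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{basic}(c),(d). In $\A_4$ and $\Sy_4$, proper isomorphic subgroups of order divisible by $6$ are conjugate.

Let $H=3^2{:}K$. Its Sylow $2$-subgroup is $\mathrm{Q}_8$ or $\mathrm{SD}_{16}$, which is not a product of two elementary abelian subgroups. So $A$ and $B$ contain elements of order $4$, and act irreducibly on the normal subgroup $3^2$. By Lemma~\ref{basic}(d) they meet it nontrivially. Thus $3^2=\bfO_3(A)=\bfO_3(B)$, contrary to Lemma~\ref{basic}(c).

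In the last case let $S=\A_6$. As in Lemma~\ref{one}(a), neither $A_S$ nor $B_S$ is full. Both have order divisible by $3$, since $|H|_3=27$. One of them, say $A_S$, has order divisible by $5$, so it is $\A_5$ or $\Sy_5$. Then $B_S\nleqslant\Sy_6$, so $B_S$ interchanges the two classes of elements of order $3$ in $S$. Hence $|B_S|_3=9$ and $B_S$ is solvable. As $B\cong A$ is nonsolvable, $B$ contains the normal subgroup $\A_5$ of $H$. Thus $|B|_3=27>|A|_3$, a contradiction.
\end{proof}

\begin{lemma}\label{local}
$H$ is none of the following:
\begin{itemize}
\item[(i)] an affine subgroup of an alternating or symmetric group;
\item[(ii)] a $\calC_6$-subgroup, or a $\calC_2$-subgroup of type $\GO_1(p)\wr\Sy_n$ with $n\geqslant7$;
\item[(iii)] the normalizer of $2^3{\cdot}\SL_3(2)$ in $G_2(p)$, of $3^3{:}\SL_3(3)$ in $F_4(p)$, of $3^{3+3}{:}\SL_3(3)$ in $E_6^\pm(p)$, or of $5^3{:}\SL_3(5)$ or $2^{5+10}{\cdot}\SL_5(2)$ in $E_8(q)$;
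\item[(iv)] the normalizer of $2^{3+6}.\SL_3(2)$ in $\POm_8^+(p)$, where $G$ contains a triality.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{small} covers the solvable cases. Otherwise $H$ modulo its solvable radical is almost simple, say with socle $S$. Let $N=\bfO_r(H\cap L)$ be the visible normal $r$-subgroup. The group $(H\cap L)/N$ is faithful on $\mathbf{Z}(N)$. Any subgroup of $H$ that covers both $S$ and $G/L$ is irreducible on $N/\Phi(N)$, and on $\Phi(N)$ if this is nontrivial. If $N$ is abelian, then $|H:H^{(\infty)}|_r=1$ for odd $r$, and $|H:H^{(\infty)}|_2\leqslant4$ for $r=2$. The images of $A$ and $B$ in $\Aut(S)$ have the same nonabelian composition factors. By Lemma~\ref{known}(a) there are three cases.

\emph{Both images contain $S$.} Then $A\cap N=\bfO_r(A\cap L)$, and likewise for $B$, so $(A\cap N)^g=B\cap N$. Each of these is $1$, $\Phi(N)$ or $N$, so both are trivial by Lemma~\ref{basic}(c). If $N$ is nonabelian then $|N|>|H:N|_r$, contrary to Lemma~\ref{basic}(d).

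So $N$ is abelian, and $A^{(\infty)}$ and $B^{(\infty)}$ are complements to $N$ in $H^{(\infty)}$. This excludes the nonsplit subgroup of $G_2(p)$. As $B$ is transitive on the cosets of $A$ in $H$, the orbits of $B^{(\infty)}$ on them have a common length $\ell$, and their number divides $|H:H^{(\infty)}|$. An orbit of $H^{(\infty)}$ has length $|N|$, so $\ell$ divides $|N|$. Thus $S$ has a subgroup of $r$-power index $\ell$, where $\ell=|N|$ if $r$ is odd and $\ell\geqslant|N|/4$ if $r=2$.

By Guralnick~\cite{Guralnick}, the only proper subgroups of $r$-power index in the remaining groups $S$ are these: index $r$ in $\PSL_2(r)$ for $r=5,7,11$; index $27$ in $\PSp_4(3)$; index $8$ in $\Omega_6^+(2)$; and index $n$ in $\A_n$ for $n$ a power of $2$. In each case the index is too small.

\emph{Both images are solvable.} The largest prime in $\pi(S)$ then divides the order of the radical of $H$, by Lemma~\ref{basic}(d). From the list in Lemma~\ref{known}(a), $S=\PSL_2(r)$ and $|N|=r^2$. Say the image of $B$ is an $r'$-group. As $|H|_r=r^3$, the group $N$ is a normal Sylow subgroup of $B$, and $|A\cap N|=r$. Then $A$ fixes the line $A\cap N$ of $N$, and $B$ fixes the line $(A\cap N)^g$ of $N$. This contradicts Lemma~\ref{basic}(a).

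\emph{The factorization is standard.} Then $(N,S)$ is $(2^4,\A_6)$ or $(2^8,\Omega_8^+(2))$, and $|H/N:S|_2$ is at most $4$ or $2$ respectively. By (S2) we may assume that $B$ is irreducible on $N$. Suppose $N\leqslant B$. Then $N^{g^{-1}}$ is a minimal normal subgroup of $A$. It meets $N$, since $|\bfO_2(AN/N)|\leqslant4$. So it equals $N$, which is impossible. Hence $B\cap N=1$, and
$$
\frac{|H|_2}{|B|_2^2}\geqslant\frac{|N||S|_2}{|T|_2^2\,|H/N:S|_2}\geqslant2,
$$
contrary to Lemma~\ref{basic}(d).
\end{proof}

\subsection{Alternating groups}

\begin{lemma}\label{alt}
$L$ is not an alternating group.
\end{lemma}

\begin{proof}
Let $L=\A_n$. By the O'Nan--Scott theorem~\cite{LPS1987} and Lemma~\ref{local}, $H$ is intransitive, imprimitive, of product type or of diagonal type. In the intransitive case the vertices are subsets, and some even permutation interchanges $v$ and $w$. This contradicts antisymmetry.

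Let $H$ stabilize a partition into $k$ blocks of size $m$. If $m$ is large, Lemma~\ref{many} shows that a component is conjugate to a diagonal strip. This is impossible, as they move $m$ and $2m$ points. If $m$ is bounded, then by Lemma~\ref{top} the stabilizer in $B$ of a block $V_1$ fixes a block $W_1$ of the image partition under $g$. This stabilizer is transitive on the other $k-1>m$ blocks, so $W_1=V_1$. As $B$ is transitive on the blocks, $g\in H$.

Let $H$ be of product type $\Sy_m\wr\Sy_k$, and apply Lemma~\ref{many}. In~(a), a component has orbits of length $m$, whereas a diagonal strip has one of length $m(m-1)$. In~(b) we have $m=6$, and exactly one of $X_1\cdots X_k$ and $Y_1\cdots Y_k$ has a fixed point. Both are impossible.

Let $H$ be of diagonal type with socle $S^k$, so that $n=|S|^{k-1}$. When $k=2$, a component acts regularly. A diagonal strip does not, as $S$ has no fixed-point-free automorphism~\cite{Rowley}. So these are not conjugate.

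Suppose first that $H$ is transitive on the components. Then Lemma~\ref{many}(b) holds. We contradict (S1) by finding automorphisms of $S$ that are transitive on the types and induce even permutations of the $n$ points. If $k\geqslant3$, every automorphism is even, as $|S|$ is even. If $k=2$, then $S$ is large. For $S=\POm_8^+(q)$, use a triality of order $3$. For $S=\Sp_4(2^f)$, use a graph-field automorphism $\gamma$ of order $2^a$ that generates a Sylow $2$-subgroup of $\Out(S)$. Write $f=2^{a-1}f'$. The centralizers in $S$ of $\gamma,\gamma^2,\gamma^4,\dots$ are $\mathrm{Sz}(2^{f'})$, $\Sp_4(2^{f'})$, $\Sp_4(2^{2f'}),\dots$. So $2^{i+1}$ divides the orders of the centralizers of $\gamma^{2^{i-1}}$ and $\gamma^{2^i}$ for $1\leqslant i\leqslant a$. Hence $\gamma$ has an even number of cycles of each length $2^i$, and is even.

Suppose finally that $H$ is intransitive on the components. Then $k=2$, inversion is an odd permutation of $S$, and all automorphisms are even. So the number of involutions in $S$ is $1$ modulo $4$. By~\cite{Herzog}, the large group $S$ is $\PSL_2(q)$, $\PSL_3(q)$ or $\PSU_3(q)$ with $q$ odd. The first is excluded because an involution in $\PGL_2(q)\setminus S$ has centralizer in $S$ of twice odd order, and so is odd. By Lemma~\ref{two}, both $(A_i,B_i)$ are factorizations, so $S=\PSL_3(q)$ by the tables. As $|A|_p=|B|_p\geqslant q^3$, each of $A$ and $B$ has a parabolic projection. Since $\Out(S)$ acts diagonally, neither $A$ nor $B$ induces a graph automorphism of $S$. But $H=AB$ does.
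\end{proof}

\subsection{Groups of Lie type}

From now on $L=\bfO^{p'}(\bG_\sigma)$, where $\bG$ is a simple adjoint algebraic group and $\sigma$ is a Steinberg endomorphism.

\begin{lemma}\label{parabolic}
$H\cap L$ is not parabolic.
\end{lemma}

\begin{proof}
Let $H\cap L=P$ be the standard parabolic subgroup for a set $J$ of simple reflections, and let $U$ be the standard Sylow $p$-subgroup. Write $G=LD$, where $D$ normalizes the standard $BN$-pair. By maximality, $D$ is transitive on the simple reflections outside $J$.

We may take $g$ to represent a Weyl group element $\omega\neq1$ of minimal length in its $(W_J,W_J)$-double coset. As $L$ is arc-transitive, $D$ fixes this double coset, and hence $\omega$. So $D\leqslant A\cap B$, and comparing orders gives $P=(A\cap L)(B\cap L)$. The groups $U\cap U^{g^{-1}}$ and $U\cap U^g$ are Sylow $p$-subgroups of the two factors (see~\cite[Section~2.8]{Carter}). As in Lemma~\ref{basic}(d), their product is $U$.

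The left descent set and the right descent set of $\omega$ are nonempty, disjoint from $J$ and $D$-invariant. So each simple reflection $\tau\notin J$ lies in both. Then both Sylow subgroups lie in the proper subgroup $U\cap U^\tau$ of $U$, a contradiction.
\end{proof}

\begin{lemma}\label{torus}
If $L$ has bounded rank, then $H\cap L$ is neither the normalizer of a maximal torus nor a subfield subgroup over a bounded field.
\end{lemma}

\begin{proof}
Let $H\cap L=\Nor_L(\bT)$. In all the maximal subgroups of this kind~\cite{KL,BHR,LSS}, the order polynomial of $\bT$ is a power of one cyclotomic polynomial $\Phi$, in the generalized sense for Suzuki and Ree groups. Put $T=\bT\cap L$ and $Y=A\cap T\cap T^{g^{-1}}$. Then $Y\trianglelefteq A$. Also $Y\neq1$, because $|A|\geqslant|H|^{1/2}$ and $|A:Y|\leqslant|H:T|^2=q^{o(1)}$.

Both $\bT$ and $\bT^{g^{-1}}$ are Sylow $\Phi$-tori of the reductive group $\mathbf{D}=\Cen_\bG(Y)^\circ$. By~\cite{BM} they are conjugate under $\mathbf{D}_\sigma=\bT_\sigma\bfO^{p'}(\mathbf{D}_\sigma)$, and hence under $\Cen_L(Y)$. So $Y^g=Y^h$ for some $h\in H$. By Lemma~\ref{basic}(a), $Y$ is normal in $H$ and $Y^g=Y$, contrary to Lemma~\ref{basic}(c).

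In the subfield case, $q=q_0^b$ with $b$ a large prime. If $b$ divides $|G/L|$, then $H$ has a normal Sylow subgroup of order $b$. Otherwise $H$, not being almost simple, is $\Sy_3$, $5{:}4$, $\A_4$, $\Sy_4$ or $3^2{:}K$ as in Lemma~\ref{small}. That lemma excludes all these.
\end{proof}

Now let $L$ have bounded rank, and let $H\cap L=\bM\cap L$, where $\bM$ is the normalizer of a $\sigma$-stable reductive subgroup from the lists of maximal subgroups. Each large component $S_i$ of $H$ comes from the product $\bM_i$ of a $\sigma$-orbit of simple factors of $\bM^\circ$. These groups have bounded weights on the adjoint module, so they are varieties of bounded degree. By B\'ezout's theorem, $\bM_i\cap\bM^x$ has boundedly many connected components for $x\in L$. Hence
\begin{equation}\label{points}
|S_i\cap H^x|\leqslant c\,q^{\dim(\bM_i\cap\bM^x)},
\end{equation}
with $q^{1/2}$ in place of $q$ for Suzuki and Ree groups. Fix a Weyl-invariant inner product on the cocharacters of $\bG$, and let $\ell_i$ be the length of a short coroot of $\bM_i$.

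\begin{lemma}\label{algebraic}
In this setting, let $x\in L$.
\begin{itemize}
\item[(a)] Suppose $S_i$ and $S_j$ have the same type and $\ell_j\geqslant\ell_i$. If $S_i^x$ lies in $H$ and projects nontrivially to $S_j$, then $S_i^x=S_j$ and $\ell_i=\ell_j$. In particular, Lemma~$\ref{many}$\textup{(a)} does not occur.
\item[(b)] If $S_i$ has type $\PSL_n(q)$ with $n\in\{2,3\}$, and $|S_i\cap H^x|/q^{n^2-n-1}$ is large, then $S_i\leqslant H^x$.
\item[(c)] $H$ does not have two normal components of the same type $\PSL_2(q)$, $\PSL_3(q)$ or $\PSU_3(q)$ whose product has bounded solvable centralizer.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By~\eqref{points}, $\bM_i^x\leqslant\bM^\circ$, and $\bM_i^x$ projects onto $\bM_j$ with finite kernel. Let $\lambda$ be a short coroot of a simple factor of $\bM_i^x$. It is the orthogonal sum of its projections to the simple factors of $\bM^\circ$. Its projection to $\bM_j$ is a nonzero element of the coroot lattice, so has length at least $\ell_j$. Hence $\ell_i=\ell_j$ and the other projections vanish. So $\bM_i^x=\bM_j$.

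(b) By~\eqref{points}, $\bM_i\cap\bM^x$ has dimension at least $n^2-n$, so it contains a Borel subgroup of $\bM_i$. Thus the $\bM_i$-orbit of the trivial coset in $\bG/\bM^x$ is complete. As $\bM$ is reductive, $\bG/\bM^x$ is affine, so this orbit is a point.

(c) By~(a) and Lemma~\ref{two}, both $(A_i,B_i)$ are factorizations. This excludes $\PSU_3(q)$. For $\PSL_n(q)$ we may assume that $A_2$ is toral. Then $|A|\geqslant|H|^{1/2}$ gives $|A\cap S_1|\geqslant q^{n^2-n-o(1)}$. So $S_1\leqslant A$ by~(b), a contradiction.
\end{proof}

\subsection{Exceptional groups}

\begin{lemma}\label{exceptional}
$L$ is not an exceptional group.
\end{lemma}

\begin{proof}
We use the description of the maximal subgroups in~\cite[Theorem~2]{LS1990} and~\cite[Theorem~8]{LS2003}, with the tables of~\cite{LSS,CLSS}. As $H$ is not almost simple, it is parabolic, a torus normalizer, an exotic local subgroup, the Borovik subgroup $(\A_5\times\A_6).2^2$, the centralizer of an outer automorphism, or a reductive subgroup with large components. By Lemmas~\ref{small}, \ref{local}, \ref{parabolic} and~\ref{torus}, $H$ has a large component.

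Suppose it has just one, $S$. Then $\Cen_H(S)$ is solvable, except for $\PGL_2(q)\times\Sy_5$ in $E_8(q)$, and $|\Cen_L(S)|_p$ is bounded. By Lemma~\ref{one}, $(A_S,B_S)$ is standard. So $S$ is $D_4(q)$ in $F_4$, $E_6^\pm$ or $E_7$, or $D_4(q^2)$ in $E_8$, or $B_2(q)$ in ${}^2F_4$, or $B_2(q^2)$ in $F_4$ with $p=2$. Here $H$ induces a triality on $D_4$, and an automorphism of $B_2$ interchanging long and short roots. This contradicts (S1).

Suppose next that $H$ is transitive on its largest components, and that there are at least two of these. The large components are then one of
\begin{gather*}
A_1(q)^2,\ A_1(q)^7,\ A_1(q)^8,\ A_2^\pm(q)^2,\ A_2^\pm(q)^3,\ A_2^\pm(q)^4,\ A_2^-(q^2)^2,\ A_4^\pm(q)^2,\\
{}^2B_2(q)^2,\ B_2(q)^2,\ D_4(q)^2,\ {}^3D_4(q)^2,\ G_2(q)^2A_1(q).
\end{gather*}
In each case $H$ is $2$-transitive on the largest components. The centralizer of their product is its centre, or $\PGL_2(q)$ in the last case. So Lemma~\ref{many} applies, and Lemma~\ref{algebraic}(a) excludes its outcome~(a). Outcome~(b) could arise only for $B_2(q)^2$ in $F_4$ and $D_4(q)^2$ in $E_8$. There $\Nor_H(S_1)$ is again transitive on the types, contrary to (S1).

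The cases with two isomorphic normal components are $A_1(q)^2$ in $G_2$ and $E_7$, and $A_2^\pm(q)^2$ in $F_4$. Lemma~\ref{algebraic}(c) excludes them.

In all other cases $H$ has a unique largest component $S$, and $(A_S,B_S)$ is a factorization by Lemma~\ref{one}(a). By the tables, $S$ is not $\PSU_3(q)$, ${}^3D_4(q)$, $E_6^\pm(q)$ or $E_7(q)$. Apart from $D_4(q)A_1(q)^3$ in $E_7$, the remaining possibilities are in Table~\ref{tab2}. In each row $r_e$ divides $|S|$ but not $|H:S|$, so it divides both $|A_S|$ and $|B_S|$. But by the tables, every factorization of $S$ has a factor of order prime to $r_e$.

\begin{table}[h]
\caption{The largest component and a prime $r_e$}\label{tab2}
\begin{tabular}{|l|l|c||l|l|c|}
\hline
$S$ & other component & $e$ & $S$ & other component & $e$\\
\hline
$A_1(q^3)$ & $A_1(q)$ & $6$ & $C_3(q)$ & $A_1(q)$, $G_2(q)$ & $4$\\
$A_2(q)$ & $A_1(q)$ & $3$ & $D_6(q)$ & $A_1(q)$ & $8$\\
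$A_2(q^2)$ & $A_2(q)$ & $6$ & $G_2(q)$ & $A_1(q)$, $A_2(q)$ & $6$\\
$A_2(q^2)$ & $A_2^-(q)$ & $3$ & $G_2(q)$ & $A_2^-(q)$ & $3$\\
$A_5(q)$ & $A_1(q)$, $A_2(q)$ & $6$ & $G_2(q^2)$ & $A_1(q)$ & $12$\\
$A_5^-(q)$ & $A_1(q)$, $A_2^-(q)$ & $10$ & $F_4(q)$ & $A_1(q)$, $G_2(q)$ & $12$\\
\hline
\end{tabular}
\end{table}

For $S=D_4(q)$, the primes $r_3$, $r_4$ and $r_6$ all divide $|A_S|$ and $|B_S|$. By the tables, $A_S\cap S$ and $B_S\cap S$ then lie in subgroups $\Omega_7(q)$ of different types. Each determines its type, because two such subgroups of different types meet in $G_2(q)$, of order prime to $r_4$. As $H$ induces a triality, we may conjugate $A$ to make the types equal, a contradiction.
\end{proof}

\subsection{Classical groups}

Let $L$ be classical with natural module $V$ of dimension $n$. We use Aschbacher's classes $\calC_1,\dots,\calC_8$ as defined in~\cite{KL}. For $Y\leqslant G$, let $Y^+$ be the subgroup of elements acting semilinearly on $V$; we pass to preimages in $\mathrm{\Gamma L}(V)$ without comment. If $L$ is linear and $G$ contains a duality, then $H=AB$ shows that $H^+$ is a union of at most two $(A^+,B^+)$-double cosets, of equal size.

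\begin{lemma}\label{C1}
$H$ is not in $\calC_1$, and does not fix a nondegenerate proper nonzero subspace.
\end{lemma}

\begin{proof}
Parabolic subgroups are excluded by Lemma~\ref{parabolic}. Lemma~\ref{one}(c) excludes the stabilizer of a nonsingular point in an orthogonal group with $q$ even.

Let $L$ be linear and let $H$ stabilize $V=U\oplus U_2$ with $\dim U<n/2$. As $B$ contains a duality, $U^g=U$ would give $U_2^g=U_2$ and $g\in H$. So $P=(U+U^g)\cap U_2$ and $P'=(U+U^{g^{-1}})\cap U_2$ are proper nonzero subspaces of $U_2$ of equal dimension. They are fixed by $B^+$ and $A^+$ respectively. The elements of $H^+$ that map $P'$ to $P$ form a nonempty union of double cosets, yet make up at most a third of $H^+$. This is a contradiction.

Now let $H$ fix a nondegenerate subspace $U$ of dimension $m\leqslant n/2$, and put $W=U^g$. Then $B$ fixes $P=(U+W)\cap U^\perp\neq0$, and $A$ fixes $P'=(U+U^{g^{-1}})\cap U^\perp$. The spaces $P$ and $(P')^g$ are the orthogonal complements of $U$ and $W$ in $U+W$. So $P$ and $P'$ are isometric, by Witt's theorem. They lie in one $H$-orbit, since $H$ induces all isometries of $U^\perp$ unless $m=1$, in which case they are points. By Lemma~\ref{basic}(a), $H$ fixes $P$. Thus $P=U^\perp$, $n=2m$ and $U\cap W=0$. By maximality, $U$ and $U^\perp$ are nonisometric orthogonal spaces.

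If $m$ is even, every element of order $r_m$ in $H$ has as its fixed space the summand of plus type. Applying this to $x\in A$ and to $x^g$ gives $g\in H$.

Let $m$ be odd, so that $q$ is odd and $m\geqslant5$. Put $r=r_{m-1}$. The four spaces $U\cap W^\perp$, $U^\perp\cap W$, $U\cap(U^{g^{-1}})^\perp$ and $U^\perp\cap U^{g^{-1}}$ have the same dimension $d<m$. If $d>0$, then $d\in\{1,m-1\}$, because $r$ divides $|B|$. So $A$ and $B$ each fix a point of $U$. Some but not all $H$-images of the first point are perpendicular to the second, contrary to Lemma~\ref{basic}(a).

If $d=0$, then $U\cong W\cong U^\perp$ as modules for $B\cap L$, and similarly $U\cong U^\perp$ for $A\cap L$. So $|A|_r=|B|_r\leqslant|H|_r^{1/2}$, and $|A^h\cap B|_r=1$ for all $h\in H$. But if $x\in A$ has order $r$, then $x$ and $x^g$ have the same characteristic polynomial on $U$ and on $U^\perp$. So they are conjugate in $H$, a contradiction.
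\end{proof}

\begin{lemma}\label{C358}
$H$ is not in $\calC_3$, $\calC_5$ or $\calC_8$, and does not stabilize a decomposition of $V$ into two totally singular subspaces.
\end{lemma}

\begin{proof}
The types $\GL_1(q^n)$ and $\GU_1(q^n)$ are excluded by Lemma~\ref{torus} for bounded $n$, and by Lemma~\ref{small} for large $n$. Lemma~\ref{torus} also excludes bounded subfield subgroups. The types $\GO_4^+(q)$ in $\PSL_4(q)$, $\PSU_4(q)$ and $\Sp_4(q)$ are excluded by Lemmas~\ref{many} and~\ref{algebraic}.

Let $H$ have type $\GO_4^+(Q)$, where $Q=q^b$ and $n=4b$, and let $F\cong\mathbb{F}_Q$ be the field in $\End(V)$ that it normalizes. Each of the two components acts on $V$ as a sum of natural $\SL_2(Q)$-modules. A diagonal strip does not: the centre of $\SL_2(Q)$ acts trivially if $p$ is odd, and elements of order $3$ have fixed vectors if $p=2$. So these are not conjugate. By Lemmas~\ref{two} and~\ref{many}, both $(A_i,B_i)$ are factorizations. As $|A|_p=|B|_p\geqslant Q$, each of $A$ and $B$ has a parabolic projection. Hence, if $x\in A$ has order $r_{2b}$, then each of $x$ and $x^g$ lies in a component. Both $\mathbb{F}_q[x]$ and $\mathbb{F}_q[x^g]$ are then fields of order $Q^2$ containing $F$. So $F^g=F$ and $g\in H$.

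In all other cases $H$ has a unique component $S$. It is large, $\Cen_H(S)$ is solvable, and $|\Cen_L(S)|_p$ is bounded. By Lemma~\ref{one}, $(A_S,B_S)$ is standard. By (S2), one of $A^{(\infty)}$ and $B^{(\infty)}$ spans the same $\mathbb{F}_p$-subalgebra of $\End(V)$ as $S$. Comparing dimensions, both do, so $g$ normalizes this algebra. In $\calC_3$ and $\calC_5$ this gives $g\in H$. In $\calC_8$ both groups are absolutely irreducible, so each determines the form defining $H$ up to a scalar. Again $g\in H$.
\end{proof}

We need one observation about components of type $\PSL_2(q)$ with $q$ large. Call $Y\in\{A,B\}$ \emph{thin} on an $H$-orbit of such components if each of its projections there is full or toral. \emph{One of $A$ and $B$ is thin on each orbit.} Indeed, an $A$-orbit and a $B$-orbit of components on which this fails would meet, by Lemma~\ref{basic}(a). Lemma~\ref{component} would then give a factorization with no toral factor.

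\begin{lemma}\label{C2}
$H$ is not in $\calC_2$.
\end{lemma}

\begin{proof}
Let $H$ stabilize $V=V_1\oplus\dots\oplus V_k$ with $\dim V_i=m$. By Lemmas~\ref{C1} and~\ref{C358}, $H$ is transitive on the summands, and they are nondegenerate unless $L$ is linear.

\emph{Suppose that $m$ is bounded and $k$ is large.} By Lemma~\ref{top}, the images $W_i$ of the summands under $g$ can be numbered so that $B$ permutes the $V_i$ and the $W_i$ in the same way. As $g\notin H$, we have $W_i\neq V_i$ for all $i$. Let $Z_i$ be the pointwise stabilizer of $V_i+W_i$ in $B^+$. It consists of isometries and is transitive on the other summands, as $m$ is bounded. So the projection of $W_i$ to $\bigoplus_{j\neq i}V_j$ is nonzero and projects injectively into each $V_j$. For $j,l\neq i$, it therefore identifies a subspace of $V_j$ with a subspace of $V_l$, by the restriction of an isometry. This identification does not depend on $i$, since the pointwise stabilizer of $V_j\oplus V_l$ in $B^+$ is transitive on the remaining indices.

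These identifications define a $B^+$-invariant subspace $D\neq0$ of $V$ whose $k$ projections $D\to V_j$ are injective and equivalent under isometries. Similarly $A^+$ fixes such a subspace $D'$. If $L$ is linear, we take $D'$ in the dual space, and every linear isomorphism counts as an isometry. For $h\in H^+$, define pairings on $D\times D'$ by
$$
\beta_j^h(y,y')=\big(y_j,(y'h)_j\big)\qquad(1\leqslant j\leqslant k).
$$
Partition $\{1,\dots,k\}$ according to equality of the $\beta_j^h$. The shape of this partition depends only on $A^+hB^+$, so at most two shapes occur.

The isometry group of $V_j$ is nontrivial and irreducible, since the types $\GL_1(2)\wr\Sy_k$, $\GO_2^+(2)\wr\Sy_k$ and $\GO_2^+(3)\wr\Sy_k$ are not maximal. So, as $h$ runs over the isometries of $V_j$, the pairing $\beta_j^h$ takes at least two values. The set of values is the same for all $j$. Moreover, $H^+$ contains elements acting as any prescribed isometries on $V_1,\dots,V_{k-1}$. We can therefore make the largest part have size about $k$, $3k/4$ or $k/2$. This is a contradiction.

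\emph{Suppose that $m$ is large or $k$ is bounded.} The types $\GL_1$, $\GU_1$, $\GO_2^\pm$ and $\GO_1$ are excluded by Lemmas~\ref{torus} and~\ref{local}. For every other type except $\GO_4^+$, there is one large component on each summand, and Lemma~\ref{many} applies. To check its hypotheses, note that $C$ consists of block scalars, apart from a possible factor $2$ when $m=2$. Also $|S|_s\geqslant(q\mp1)_s^2$ for linear and unitary $S$ of dimension at least $3$.

Outcome~(a) fails, since a component has commutator space of dimension $m$ and a diagonal strip has one of dimension $2m$. In outcome~(b), (S2) shows that one of the spaces $[V,X_i]$ and $[V,Y_i]$ has dimension $m$. Hence they all do, and $g$ permutes the $V_i$. So $g\in H$.

Finally, consider type $\GO_4^+(q)\wr\Sy_k$ with $k$ bounded. Here $H$ is transitive on $2k$ components of type $\PSL_2(q)$. Let $a$ be the number of strips in $A$, which equals the number in $B$. One of $A$ and $B$ is thin, so $|A|_p=|B|_p\leqslant q^{a+o(1)}$. Thus $a\geqslant k$. By Lemma~\ref{steinberg}(b), some strip of $A$ or $B$ is a component of $H$. By Lemma~\ref{algebraic}(a), $g$ maps the components of $H$ lying in $A$ onto those lying in $B$. So it maps the set of summands on which the former act onto the set on which the latter act. These two sets are nonempty, have equal size, and are fixed by $A$ and $B$ respectively. By Lemma~\ref{basic}(a), they consist of all the summands. So $g\in H$.
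\end{proof}

We turn to tensor products. Let $H$, in $\calC_4$ or $\calC_7$, stabilize $V=V_1\otimes V_2$ over the field $F$ of order $p^d$. Let $n_i=\dim V_i$, and let $S_i$ be the image in $L$ of the group $\SL$, $\mathrm{SU}$, $\Sp$ or $\Omega$ of $V_i$. Orthogonal factors occur only for odd $q$. Put
$$
e_i=
\begin{cases}
n_i-2&\text{if $V_i$ is orthogonal of plus type,}\\
n_i-1&\text{if $V_i$ is orthogonal of odd dimension or unitary of even dimension,}\\
n_i&\text{otherwise,}
\end{cases}
$$
and let $e=\max(e_1,e_2)$.

Suppose $e\geqslant3$. By~\cite{Feit} there is a primitive prime divisor $r$ of $p^{de}-1$ such that $\rho=(p^{de}-1)_r>e+1$. It does not divide $|H:S_1S_2|$. A Sylow $r$-subgroup of $S_i$ is cyclic of order $\rho$ if $e_i=e$, and is trivial otherwise. A nontrivial $r$-element of $S_i$ is irreducible on an $e$-dimensional subspace of $V_i$, and centralizes an anisotropic complement. So it lies in no proper parabolic subgroup of $S_i$. Call an element \emph{pure} if it lies in $S_1$ or $S_2$.

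\begin{lemma}\label{pure}
If $e\geqslant3$, $x$ is pure of order $\rho$ and $x^g\in H$, then $x^g$ is pure. It lies in the same factor as $x$ unless $n_1=n_2$.
\end{lemma}

\begin{proof}
The set $\Lambda$ of eigenvalues of $x$ has size $e$, or has size $e+1$ and contains $1$. If $x^g$ is not pure, then $\Lambda=\Lambda_1\Lambda_2$ with $|\Lambda_i|\geqslant e$. As $2e-1>e+1$, Kneser's theorem shows that $\Lambda$ is a union of cosets of the group of $r$th roots of unity. Since $r\geqslant e+1$, it equals this group, and $\rho=r=e+1$. This is false. For the last assertion, compare the multiplicities of the nontrivial eigenvalues.
\end{proof}

\begin{lemma}\label{tensor}
If $e\geqslant3$, then $H$ interchanges $S_1$ and $S_2$.
\end{lemma}

\begin{proof}
Suppose that $H$ normalizes both. If $H$ is in $\calC_7$, this requires $n_1=n_2\equiv2\pmod4$, with $q$ odd in the linear and unitary cases~\cite[Section~4.7]{KL}.

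\emph{Step 1: $A$ or $B$ contains a pure element of order $\rho$.} If $e_1\neq e_2$, this follows from Lemma~\ref{basic}(d). Let $e_1=e_2$, and write a Sylow $r$-subgroup of $H$ as $R=R_AR_B$. As $|R_A|=|R_B|$, neither lies in $\Phi(R)$. So we are done if $R_A$ or $R_B$ is generated by pure elements.

This holds for $R_A$ if some $|A_i|$ is prime to $r$. It also holds if $A\cap S_i$ has a nontrivial Sylow $p$-subgroup $P$. Indeed, $A=(A\cap S_i)\Nor_A(P)$, and $r$-elements of $\Nor_A(P)$ project trivially to $S_i$ by the Borel--Tits theorem. We may therefore assume that $r$ divides all $|A_i|$ and $|B_i|$, and that all $A\cap S_i$ and $B\cap S_i$ are $p'$-groups.

Put $\delta=|H:S_1S_2|_p\leqslant2d$. Then $|H|_p^{1/2}\leqslant|A|_p\leqslant\delta|S_i|_p$ for $i=1,2$. As $e_1=e_2\geqslant3$, this forces $|S_1|_p=|S_2|_p$. Moreover, $A_1\cap S_1$ and $B_1\cap S_1$ have indices in $S_1$ with $p$-part at most $\delta^2$. A subgroup of the large group $S_1$ in the tables is parabolic, and so of order prime to $r$, or has index with $p$-part greater than $\delta^2$. So $(A_1,B_1)$ is not a factorization, and $A_1$ or $B_1$ is full. As the groups $A\cap S_i$ and $B\cap S_i$ are $p'$-groups, it follows that $S_1\cong S_2$, and that both $A$ and $B$ contain a diagonal strip. This contradicts Lemma~\ref{steinberg}.

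\emph{Step 2.} After renumbering and reversing arcs, let $x\in A\cap S_2$ have order $\rho$, and put $X=\langle x^A\rangle\leqslant S_2$. By Lemma~\ref{pure}, $X^g\leqslant S_j$ for some $j$ with $n_j=n_2$. By the Krull--Schmidt theorem, $g$ induces an equivalence between the $X$-module $V_2$ and the $X^g$-module $V_j$. If these are absolutely irreducible, then $g$ maps $\End(V_2)$ to $\End(V_j)$. It then normalizes $S_1S_2$, which is impossible. So one of the following holds, for $X$ and likewise for $X^g$.
\begin{itemize}
\item[($\alpha$)] $X$ is reducible on $V_2$. Then $n_2>e$, and the fixed space of $X$ is nonzero and anisotropic, of dimension at most $2$.
\item[($\beta$)] $X$ is irreducible and its commuting algebra is a field $K>F$. Either $n_2=e$ and $K\subseteq F[x]$, or $n_2=e+2=2l$ and $A_2$ lies in a subgroup of type $\GU_l(q)$ ($l$ even) or $\GO_l(q^2)$ ($l$ odd).
\end{itemize}

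\emph{Step 3: $j\neq2$.} Suppose $j=2$. In~($\alpha$), the fixed spaces of $X$ and $X^g$ either lie in one $S_2$-orbit or are nonsingular points of different types. In the latter case some but not all images of one are perpendicular to the other. Both contradict Lemma~\ref{basic}(a). In~($\beta$) with $n_2=e$, we conjugate $A$ so that $\langle x\rangle=\langle x^g\rangle$. Then $A$ and $B$ normalize the same field $K$, whereas $S_2$ does not. In~($\beta$) with $n_2=e+2$, let $l'$ be the odd one of $l$ and $l-1$. Then $r_{l'}$ divides $|S_2|$ but neither $|A_2|$ nor $|B_2|$, which is impossible.

\emph{Step 4: $j\neq1$.} Suppose $j=1$, and put $m=n_1=n_2$. As $e_1=e_2$, either $H$ has type $\Sp_m\otimes\GO_m^-$ or it is in $\calC_7$.

In the first case we may assume that $V_2$ is symplectic. Then $X$ is irreducible and preserves both an alternating and a symmetric form. So the adjoint involution is nontrivial on $K$, and $A_2$ normalizes a unitary structure on $V_2$. Hence $A_2$ is irreducible but intransitive on $1$-spaces. For odd $q$, the tables contain no such factor of $\PSp_m(q)$. So $B_2$ is full. But then $B$ has the composition factor $\PSp_m(q)$, while $A$ does not.

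Now let $H$ be in $\calC_7$, so that $m\equiv2\pmod4$ and $m\geqslant6$. Suppose first that $V$ is orthogonal. We claim that there is an element $y$ of odd order with no eigenvalue $1$, such that $y$ and $y^g$ are pure and lie in different factors. For factors $\Sp_m$ or $\GO_m^-$, take $y=x$. For factors $\GO_m^+$, Step~2 shows that $|A_2|$ and $|B_1|$ are prime to $r_{m/2}$, and we take $y\in A$ of this order.

Over the algebraic closure, choose one eigenvalue of $y$ from each inverse pair. The sums of the corresponding eigenspaces of $y$ and of $y^g$ are maximal totally singular subspaces of the form $U_1\otimes V_2$ and $V_1\otimes U_2$, in some order. Their intersection has odd codimension $m^2/4$ in each, so they belong to different families. But $g\in L$ maps one to the other, a contradiction.

Suppose finally that $L$ is linear or unitary, so that $q$ is odd. Put $s=r_{m-1}$ or $s=r_{m/2}$ respectively. By Step~2, $A_2$ and $B_1$ lie in field extension subgroups in the linear case, and fix nonsingular points in the unitary case. Their orders are prime to $s$. Hence $Y=\bfO^{s'}(A)$ satisfies $1\neq Y\leqslant S_1$ and $Y^g\leqslant S_2$. If the commuting algebra of $Y$ on $V_1$ is $F$, then $g$ maps $\End(V_2)$ to $\End(V_1)$, which is impossible as before.

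So this algebra is larger than $F$. It lies in the commuting algebra of an element of order $s$, which is $\mathbb{F}_{q^{m-1}}\times\mathbb{F}_q$ or $\mathbb{F}_{q^m}\times\mathbb{F}_{q^m}$ respectively. In the linear case, $A_1$ therefore stabilizes a decomposition of $V_1$ into a hyperplane and a point. In the unitary case, it stabilizes a decomposition into two totally singular subspaces, or an extension field. For odd $q$, the tables show that none of these subgroups forms a factorization with $B_1$. This contradicts Lemma~\ref{component}.
\end{proof}

\begin{lemma}\label{C47}
$H$ is not in $\calC_4$ or $\calC_7$.
\end{lemma}

\begin{proof}
Let $H$ be in $\calC_7$, stabilizing $V_1\otimes\dots\otimes V_k$. If $k\geqslant3$, then $H$ induces at least $\A_k$ on the factors. If $k=2$, then $H$ interchanges them, by Lemma~\ref{tensor} or because their dimension is $3$. So Lemma~\ref{many} applies with $C=1$. Outcome~(a) is excluded by Lemma~\ref{algebraic}(a) in bounded rank, and by Lemma~\ref{pure} in large rank. In outcome~(b), (S2) shows that some $X_i$ or $Y_i$ spans $\End(V_i)$. Comparing dimensions, they all do. So $g$ permutes the algebras $\End(V_i)$, and $g\in H$.

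Let $H$ be in $\calC_4$. By Lemma~\ref{tensor}, $e\leqslant2$, so $H$ has type $\Sp_2\otimes\GO_3$, $\Sp_2\otimes\GO_4^+$ or $\GO_3\otimes\GO_4^+$. The first is excluded by Lemma~\ref{algebraic}(c). The second lies in a subgroup of type $\Sp_2\wr\Sy_3$, so is not maximal.

In the third case, let $S_1$ be the component acting on the $3$-space, and let $S_2$ and $S_3$ be the other two. By maximality, $H$ interchanges $S_2$ and $S_3$. We have $\ell_1>\ell_2=\ell_3$. By Lemma~\ref{algebraic}(a), $g$ maps the members of $\{S_2,S_3\}$ lying in $A$ onto those lying in $B$. There cannot be one, by Lemma~\ref{basic}(a), nor two, by Lemma~\ref{basic}(c). So there are none.

One of $A$ and $B$, say $A$, is thin on $\{S_2,S_3\}$. It therefore induces a group of order at most $q^{3+o(1)}$ on $S_2S_3$. As $|A|\geqslant|H|^{1/2}$, we get $|A\cap S_1|\geqslant q^{3/2-o(1)}$. So $S_1\leqslant A$, by Lemma~\ref{algebraic}(b). Since $S_1^g\neq S_1$, Lemma~\ref{algebraic}(a) gives $S_1^g\leqslant S_2S_3$. But all composition factors of $S_1^g$ on $V$ have dimension $3$, which is impossible for a subgroup acting through the $4$-space.
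\end{proof}

\textit{Proof of Theorem~$\ref{main}$.} By Lemmas~\ref{alt} and~\ref{exceptional}, $L$ is classical. Suppose first that $G$ contains no exceptional graph automorphism of $\Sp_4(2^f)$ and no triality of $\POm_8^+(q)$. As $H$ is not almost simple, Aschbacher's theorem~\cite[Theorem~1.2.1]{KL} puts it in one of $\calC_1,\dots,\calC_8$. Lemmas~\ref{local}, \ref{C1}, \ref{C358}, \ref{C2} and~\ref{C47} exclude all these classes.

In the two remaining cases, \cite[Tables~8.14 and~8.50]{BHR} show that $H$ is one of the following.
\begin{itemize}
\item A parabolic subgroup, a torus normalizer or a bounded subfield subgroup. Lemmas~\ref{parabolic} and~\ref{torus} exclude these.
\item The normalizer of $2^{3+6}.\SL_3(2)$, which Lemma~\ref{local} excludes.
\item A subgroup of type $\GO_4^+(q)\wr\Sy_2$. With a triality present, $H$ is $2$-transitive on its four components, and Lemma~\ref{many} excludes it.
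\item A subgroup with a unique component $S$, which is large and has solvable centralizer. By Lemma~\ref{one}, $(A_S,B_S)$ is standard, so $S$ is a subfield subgroup of the same type as $L$. Then $H$ induces a graph automorphism of $S$ that is transitive on the types, contrary to (S1).
\end{itemize}
So the assumed sequence does not exist, and the theorem follows.\qed

\medskip

\textit{Proof of Corollary~$\ref{cor}$.} Consider a vertex-primitive $2$-arc-transitive digraph that is not a directed cycle. Its automorphism group has no regular normal subgroup~\cite[Theorem~3.1]{Praeger1989}. By~\cite[Theorem~1.2, Corollaries~1.4 and~1.5]{GX}, the digraph is $\Sigma^m$, where $\Sigma$ is some $\Ga(T)$, or is $G$-vertex-primitive and $(G,2)$-arc-transitive for an almost simple group $G$. Let $\mathcal{E}$ consist of the digraphs of the second kind with $|G|\leqslant c$. Every other one is as in~(b), by Theorem~\ref{main}.

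Conversely, in~(b) we have $g\notin H=\Nor_G(H)$, since a group is not the product of two conjugate proper subgroups. Also $A\leqslant H\cap H^{g^{-1}}$ and $A^g\leqslant H\cap H^g$. So $\Cos(G,H,g)$ is a vertex-primitive $2$-arc-transitive digraph, by~\cite[Lemmas~2.1 and~2.3]{GLX2017}. The same is true of $\Ga(T)$ by~\cite{GX}. Both properties pass to direct powers, through the product action of the wreath product.\qed

\end{document}
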